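\documentclass[11pt]{amsart}
\usepackage[left=32mm,right=32mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PM}{\mathbb{P}_{\rm MV}}
\newcommand{\EM}{\mathbb{E}_{\rm MV}}
\DeclareMathOperator{\crad}{crad}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\area}{Area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{The covering radius for translation surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of growth of the expected covering radius of a Masur--Veech random translation surface in the principal stratum: it is $\sqrt{\log g/g}$, with a constant between $1/\sqrt{32}$ and $1/2$. Masur, Rafi and Randecker had obtained an upper bound of this order with constant $20$, and a lower bound of order $1/\sqrt g$. Our upper bound rests on an estimate for empty rectangles that holds in every component of every stratum.
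\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of surfaces carry natural finite measures, and one can ask what a surface of large genus looks like when it is sampled from one of them. For hyperbolic surfaces and the Weil--Petersson measure, Mirzakhani \cite{Mirz13} estimated the systole, the Cheeger constant, the diameter and the size of the largest embedded ball. Several such quantities are unbounded on moduli space, so their typical size does not determine their mean. Parlier, Wu and Xue \cite{PWX} handled this for the separating systole by bounding it in terms of quantities whose integrals over small sets are negligible.

The flat counterpart is a translation surface of area one, sampled from a stratum according to the Masur--Veech measure. Its study in large genus relies on the volume asymptotics of Aggarwal \cite{Agg20}. Masur, Rafi and Randecker have studied the covering radius \cite{MRR22} and the lengths of short saddle connections \cite{MRR25}. Bowen, Rafi and Vallejos \cite{BRV} announced that in the principal stratum the local limit is a plane branched over a Poisson set of points.

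Our subject is the \emph{covering radius} of a translation surface $X$ with set of zeros $\Sigma$:
$$
\crad(X)=\max\{\operatorname{dist}(x,\Sigma)\mid x\in X\}.
$$
It is the radius of the largest immersed Euclidean disk in $X$. We write $\emb(X)$ for the radius of the largest \emph{embedded} one. The covering radius is unbounded on every stratum, because a cylinder of small circumference can be very tall.

Let $\PM$ and $\EM$ denote probability and expectation for the normalized Masur--Veech measure. The stated goal of \cite{MRR22} is the growth rate of $\EM[\crad]$. Theorem 1 and Proposition 3 of that paper show that, in any stratum of large genus $g$,
$$
\frac{c}{\sqrt g}\leq \EM[\crad]\leq 20\sqrt{\frac{\log g}{g}},
$$
where $c>0$ is universal. This leaves open whether the logarithm is really there. We show that it is for the principal stratum $\HH(1,\dots,1)$, the one which is open and dense among all translation surfaces of genus $g$.

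\begin{theorem}\label{mt-1}
In the principal stratum,
$$
\frac{1}{\sqrt{32}}\leq\liminf_{g\to\infty}\frac{\EM[\crad]}{\sqrt{\log g/g}}\leq\limsup_{g\to\infty}\frac{\EM[\crad]}{\sqrt{\log g/g}}\leq\frac12 .
$$
Moreover, for every $\eps>0$, with probability tending to $1$ as $g\to\infty$,
$$
\Big(\frac1{\sqrt{32}}-\eps\Big)\sqrt{\frac{\log g}{g}}\leq\emb(X)\leq\crad(X)\leq\Big(\frac12+\eps\Big)\sqrt{\frac{\log g}{g}}.
$$
\end{theorem}

The upper bound is a special case of a result for all strata. A stratum of genus $g$ with $n$ zeros has complex dimension $d=2g+n-1$, so $2g\leq d\leq 4g-3$.

\begin{theorem}\label{mt-2}
\leavevmode
\begin{enumerate}
\item In every connected component of every stratum of genus $g\geq2$,
$$\EM[\emb]\leq\frac{\sqrt{\log d}+2}{\sqrt{d-1}}.$$
\item Along any sequence of strata with $g\to\infty$,
$$\limsup\frac{\EM[\crad]}{\sqrt{\log g/d}}\leq1.$$
\end{enumerate}
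\end{theorem}

Part (1) uses no volume estimates. In particular it covers the hyperelliptic components, about which the method of \cite{MRR22} gives no information. In the minimal stratum $\HH(2g-2)$ the diameter is at most $2\crad$, so part (2) replaces the constant $40$ in the bound of \cite[Theorem 2]{MRR22} for the expected diameter by $\sqrt2+o(1)$.

We do not prove that the ratio in Theorem \ref{mt-1} converges. A Poisson heuristic suggests the limit $1/\sqrt{4\pi}\approx0.28$, while our bounds are about $0.18$ and $0.5$. Our lower bound also needs almost all zeros to be simple, and we leave it open for the other strata.

The passage from typical values to expected values resembles that of \cite{PWX}. The height of the tallest cylinder plays the part of the inverse Cheeger constant. The alternative between embedded disks and tall cylinders, and the count of cylinders, come from \cite{MRR22}. Our coordinates are a form of Veech's zippered rectangles \cite{Veech82}. The new steps are the estimates on the typical value. For the upper bound, linear programming duality finds a deformation that removes half the area of an empty rectangle without leaving the stratum. For the lower bound we move a random set of zeros, in the spirit of sprinkling in percolation, and show that this opens up a large empty square.

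\subsection*{Plan of the paper.} Section \ref{pre} fixes notation, compares $\crad$ with $\emb$, and sets up the coordinates. In Section \ref{sec-upper} we bound the probability of an empty rectangle, and the integral of $\crad$ over small sets. In Section \ref{sec-lower} we produce large empty squares. The two theorems are deduced in Section \ref{sec-proof}.

\section{Preliminaries}\label{pre}

Throughout, $g\geq2$, zeros are labelled, and $C$ denotes a universal constant that may change from line to line.

\subsection{Translation surfaces}
A zero of order $k$ is a cone point of angle $2\pi(k+1)$. It emits $k+1$ horizontal rays to the left and $k+1$ to the right, and the two kinds alternate around it. Altogether the zeros emit $2g-2+n=d-1$ rays of each kind.

A \emph{cylinder} is a maximal annulus swept out by parallel closed geodesics that avoid $\Sigma$. Let $\hgt(X)$ be the supremum of the heights of the cylinders of $X$. The following is a quantitative form of the alternative used in \cite[Section 2]{MRR22}.

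\begin{lemma}\label{l-dich}
For every $X$ and every $\eps\in(0,1)$,
$$
\crad(X)\leq\frac{\emb(X)}{1-\eps}+\frac{\hgt(X)}{2\sqrt\eps}.
$$
\end{lemma}

\begin{proof}
Let $r=\crad(X)$, and let $f:D\to X\setminus\Sigma$ be an immersion of the open disk of radius $r$ which is a translation in charts. If $f$ is injective on the concentric disk of radius $(1-\eps)r$, then $r\leq\emb(X)/(1-\eps)$.

Otherwise $f(z)=f(z+v)$ for some $z$ and some $v$ with $0<|v|<2(1-\eps)r$. The lens $D\cap(D-v)$ is connected, so $f(w)=f(w+v)$ for all $w$ in it. The segments $[w,w+v]$ therefore map to a band of parallel closed geodesics of width $2\sqrt{r^2-|v|^2/4}\geq2\sqrt\eps\,r$. This band lies in a cylinder, so $\hgt(X)\geq2\sqrt\eps\,r$.
\end{proof}

\subsection{The Masur--Veech measure}
Fix a stratum, or a component of one. Period coordinates give it a Lebesgue measure $dX$, and the surfaces of area at most one have finite measure \cite{Masur82,Veech82}. It is convenient to let the area vary. We write $\PP$ for the probability measure proportional to $e^{-\area(X)}dX$, and $\E$ for its expectation.

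The area is a quadratic function of $2d$ real coordinates. Under $\PP$ it therefore has density $a^{d-1}e^{-a}/\Gamma(d)$, and it is independent of the rescaled surface of area one, whose law is $\PM$. In particular $\E[\area]=d$, $\E[1/\area]=1/(d-1)$, and $\area/d\to1$ in probability. If $F$ is $\crad$ or $\emb$, then
\begin{equation}\label{scale}
\E[F]=\frac{\Gamma(d+\frac12)}{\Gamma(d)}\,\EM[F],\qquad\text{and}\qquad\sqrt{d-1}\leq\frac{\Gamma(d+\frac12)}{\Gamma(d)}\leq\sqrt d .
\end{equation}

The only large genus input that we need is the following.

\begin{thm*}\cite[Theorem 4]{MRR22}
Let $N(X,\delta,A)$ be the number of cylinders of $X$ with circumference at most $\delta$ and area at least $A$, where $\delta>0$ and $0\leq A<1$. In every stratum of sufficiently large genus,
$$\EM[N(\cdot,\delta,A)]\leq C g\,\delta^2(1-A)^{d-2}.$$
\end{thm*}

\begin{lemma}\label{l-cyl}
In every stratum of sufficiently large genus, and for all $\Lambda,t>0$,
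$$
\E\Big[\sum_{\mathcal C}\big(1+\area(\mathcal C)\big)\Big]\leq C\Lambda^2\qquad\text{and}\qquad\PP(\hgt\geq t)\leq\frac{C}{t^2},
$$
where the sum is over the cylinders $\mathcal C$ of circumference at most $\Lambda$.
\end{lemma}

\begin{proof}
Condition on $\area(X)=a$. The expected number of cylinders in the sum is at most $Cg\Lambda^2/a$. Their expected total area is at most
$$a\int_0^1Cg\,\frac{\Lambda^2}{a}(1-A)^{d-2}\,dA=\frac{Cg\Lambda^2}{d-1}.$$
Averaging over $a$ and using $g\leq d-1$ gives the first bound.

For an integer $0\leq k<d$, a cylinder of height at least $t$ and area in $[ka/d,(k+1)a/d]$ has circumference at most $(k+1)a/(dt)$. Since $(1-k/d)^{d-2}\leq e^{-k/2}$, the expected number of such cylinders is at most $Cg(k+1)^2e^{-k/2}a/(dt)^2$. Summing over $k$ and averaging over $a$ gives the second bound.
\end{proof}

\subsection{Towers}\label{ss-towers}
A \emph{window} is a triple $(X,p,R)$ with $p\in X$ and $R>0$. It determines the vertical segment $I$ of length $R$ going up from $p$, whose upper end we call $p'$. We equip windows with the measure
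$$dm=d\PP(X)\,d\area(p)\,dR.$$
For fixed $R$ we use $d\PP(X)\,d\area(p)$, which has total mass $d$.

A window is \emph{generic} if $I$ is embedded and misses $\Sigma$, and no horizontal segment of positive length has both ends in $\Sigma\cup\{p,p'\}$. For each $R$, almost every window is generic. The horizontal flow is then minimal \cite{Keane75}.

Draw all horizontal rays from the points of $\Sigma\cup\{p,p'\}$, and stop each one when it first meets the interior of $I$. We call the resulting segments \emph{prongs}. There are $d+1$ \emph{left prongs}, which travel leftwards and end on the right bank of $I$, and $d+1$ \emph{right prongs}, which end on the left bank.

Cutting along $I$ and the prongs leaves $d+2$ rectangles, the \emph{towers}. Their left sides tile the right bank of $I$, and their right sides tile the left bank. Their horizontal sides are as follows.
\begin{itemize}
\item Any two consecutive prongs around a zero together form a horizontal side of a tower.
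\item The two prongs from $p'$ together form the bottom side of a tower, and the two prongs from $p$ together form a top side.
\item Each of the four prongs from $p$ and $p'$ is also, on its own, a horizontal side of a tower.
\end{itemize}

Let $\lambda_i$ be the height of tower $i$, so that $R=\sum_i\lambda_i$, and let $x_e$ be the length of prong $e$. Form a directed graph $G$ whose vertices are the towers and whose edges are the prongs, with $e$ going from the tower $e^-$ below it to the tower $e^+$ above it. The top and bottom of a tower have the same length, so $x$ is a positive \emph{circulation} on $G$:
$$
\ell_i(x):=\sum_{e^-=i}x_e=\sum_{e^+=i}x_e\qquad\text{for every }i.
$$
Here $\ell_i(x)$ is the length of tower $i$, and $\area(X)=\sum_i\lambda_i\ell_i(x)$.

The \emph{type} of a window records how the horizontal sides are made up of prongs, the labels of the zeros, and the order of the towers on each bank.

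\begin{lemma}\label{l-coord}
Up to null sets, the windows of a given type are parametrized by all pairs $(\lambda,x)$ with $\lambda\in\R_{>0}^{d+2}$ and $x$ a positive circulation on $G$. In these coordinates $m$ is a constant multiple of
$$\exp\Big(-\sum_i\lambda_i\ell_i(x)\Big)\,d\lambda\,dx .$$
For fixed $R$ the same holds with $\lambda$ restricted to the simplex $\sum_i\lambda_i=R$.
\end{lemma}

\begin{proof}
Given $(\lambda,x)$, glue rectangles of sizes $\ell_i(x)\times\lambda_i$ along the prongs as the type prescribes. The vertical sides line up into two banks, each of length $\sum_i\lambda_i$, and we glue these isometrically. The cone angles do not depend on $(\lambda,x)$, and the parameter space is connected. So we obtain a window in the same component of the stratum, and this construction inverts the decomposition into towers.

Every path with ends in $\Sigma\cup\{p\}$ is homotopic to a concatenation of prongs and subsegments of $I$. Hence the real parts of the periods of $(X,\Sigma\cup\{p\})$ are linear in $x$, while the imaginary parts and $R$ are linear in $\lambda$. Conversely, following a prong and then $I$ shows that the length of the prong is the real part of a period. It also shows that the height at which the prong lands is linear in $R$ and the imaginary parts. Thus the two coordinate systems differ by a linear isomorphism, and the Jacobian is constant.
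\end{proof}

\subsection{Moving simple zeros}\label{ss-rel}
Let $W$ be a set of labels of simple zeros, let $s>0$, and suppose that $X$ has no horizontal saddle connection. For each $z\in W$, slit $X$ along the initial segments of length $s$ of the two rightward rays from $z$. Then glue the upper side of each slit to the lower side of the other. The point $z$ becomes two regular points, and the far ends of the slits merge into a simple zero, which inherits the label $z$.

We call the result $T_WX$. This is the real Rel deformation; see \cite{EMZ03,MW14}. It keeps the area, it is locally a translation in period coordinates, and it is inverted by moving the same zeros to the left. Therefore $T_W$ preserves $\PP$.

Suppose that $(X,p,R)$ is a generic window and that all right prongs of the zeros in $W$ are longer than $s$. Then the slits miss $I$, so the window survives in $T_WX$ with the same type and the same towers. The left prongs of the zeros in $W$ become longer by $s$, their right prongs become shorter by $s$, and the other prongs are unchanged.

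\section{Empty rectangles}\label{sec-upper}

In this section we show that an empty rectangle of area $\alpha$ has probability at most $e^{-\alpha/2}$ (Proposition \ref{p-hole}). We then deduce that small sets contribute little to the integral of $\crad$ (Proposition \ref{p-small}).

For a generic window, let $E^*$ consist of all the left prongs, together with the two right prongs from $p$ and $p'$.

\begin{lemma}\label{l-lp}
For every type and every $\lambda$ there is a real circulation $c$ on $G$ such that
$$
c_e\leq1\ \text{ for }e\in E^*,\qquad c_e\leq0\ \text{ for }e\notin E^*,\qquad\text{and}\qquad\sum_i\lambda_i\ell_i(c)\geq\frac R2 .
$$
\end{lemma}

\begin{proof}
We maximize $\sum_i\lambda_i\ell_i(c)=\sum_e\lambda_{e^-}c_e$ under the first two constraints, which $c=0$ satisfies. By linear programming duality it suffices to prove the following. If $\varphi$ is a function on the towers such that
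$$y_e:=\varphi_{e^-}+\lambda_{e^-}-\varphi_{e^+}\geq0\qquad\text{for all }e,$$
then $\sum_{e\in E^*}y_e\geq R/2$.

On tower $i$, define $\psi$ to be $\varphi_i$ plus the height above the bottom side. Then $\psi$ increases at unit speed as we move up inside a tower, and it drops by $y_e$ when we cross the prong $e$ upwards. Say that $e$ \emph{straddles} $t$ if $\psi>t$ just below $e$ and $\psi<t$ just above it. The levels straddled by $e$ form an interval of length $y_e$.

Let $S$ be the sum of $y_e$ over the left prongs. If $S\geq R/2$ we are done, so assume that $S<R/2$. Going up the right bank of $I$, we cross each left prong once. So $\psi$ goes from some value $t_0$ to $t_0+R-S$. Take $t\in(t_0,t_0+R-S)$ different from the finitely many values of $\psi$ on horizontal sides. We claim that some prong in $E^*$ straddles $t$.

All the jumps of $\psi$ along the bank are downwards, so $\psi$ takes the value $t$ inside some tower $i$. Since $G$ carries a positive circulation, $i$ lies on a directed cycle. Follow this cycle from the top of $i$, where $\psi>t$, to the bottom of $i$, where $\psi<t$. We must cross a prong $e$ which straddles $t$.

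If $e\notin E^*$, then $e$ is a right prong of a zero $z$. In each sector between consecutive prongs at $z$, the function $\psi$ has a single limit at $z$. Turning counterclockwise around $z$, we cross right prongs upwards and left prongs downwards. So these limits can only decrease at right prongs, and only increase at left prongs. They fall below $t$ at $e$, so they must rise above $t$ again at a left prong. That prong straddles $t$, which proves the claim.

It follows that $\sum_{e\in E^*}y_e\geq R-S>R/2$.
\end{proof}

Let $\Omega_{u,R}(X)$ be the set of $p\in X$ such that the closed rectangle of width $u$ and height $R$, with lower left corner at $p$, embeds in $X\setminus\Sigma$.

\begin{proposition}\label{p-hole}
In every component of every stratum, and for all $u,R>0$,
$$\E\big[\area(\Omega_{u,R})\big]\leq d\,e^{-uR/2}.$$
\end{proposition}

\begin{proof}
Let $(X,p,R)$ be generic with $p\in\Omega_{u,R}(X)$. A left prong of length at most $u$ would place a zero, or a second copy of $p$ or $p'$, in the rectangle. A right prong from $p$ or $p'$ of length at most $u$ would make a horizontal side of the rectangle meet its left side again. Hence $x_e>u$ for all $e\in E^*$.

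Fix the type and $\lambda$. Let $K$ be the cone of positive circulations, and let $K_u\subset K$ be the part where $x_e>u$ on $E^*$. With $c$ as in Lemma \ref{l-lp}, the translation $x\mapsto x-uc$ sends $K_u$ into $K$ and lowers the area by at least $uR/2$. Therefore
$$
\int_{K_u}e^{-\sum_i\lambda_i\ell_i(x)}\,dx\leq e^{-uR/2}\int_Ke^{-\sum_i\lambda_i\ell_i(x)}\,dx .
$$
Now integrate over $\lambda$ and sum over the types, using Lemma \ref{l-coord}. The total mass of the pairs $(X,p)$ is $d$, and the bound follows.
\end{proof}

\begin{proposition}\label{p-tail}
In every component of every stratum, and for all $t\geq0$,
$$\PP\big(\emb\geq\sqrt{\log d}+1+t\big)\leq e^{-t^2}.$$
\end{proposition}

\begin{proof}
Put $r=\sqrt{\log d}+1+t$ and $s=\sqrt2\,(r-1)$. An embedded open disk of radius $r$ contains a closed square of side $s+1<\sqrt2\,r$, with sides parallel to the axes. So $\emb(X)\geq r$ implies $\area(\Omega_{s,s})\geq1$. By Markov's inequality and Proposition \ref{p-hole}, this has probability at most $d\,e^{-(r-1)^2}\leq e^{-t^2}$.
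\end{proof}

The next statement is analogous to the estimates in \cite[Section 3]{PWX} for the integral of the inverse Cheeger constant.

\begin{proposition}\label{p-small}
For every measurable subset $\mathcal A$ of a stratum of sufficiently large genus,
$$\E[\crad\cdot\mathbf 1_{\mathcal A}]\leq C\sqrt{\log d}\;\PP(\mathcal A)^{1/3}.$$
\end{proposition}

\begin{proof}
Lemma \ref{l-dich} with $\eps=1/2$ gives $\crad\leq2\emb+\hgt$. The norm of $\emb$ in $L^{3/2}(\PP)$ is at most $C\sqrt{\log d}$ by Proposition \ref{p-tail}. The norm of $\hgt$ is at most $C$ by Lemma \ref{l-cyl}. We conclude by H\"older's inequality.
\end{proof}

\section{Creating empty squares}\label{sec-lower}

To empty a square we push its zeros out to the right. This can fail if a horizontal line returns to the square too soon, so we first show that early returns are rare.

Let $B_{u,R}(X)$ be the set of $p\in X$ for which the window $(X,p,R)$ is generic and has a tower of length at most $u$.

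\begin{proposition}\label{p-return}
In every stratum of sufficiently large genus, and for all $u,R\geq1$,
$$\E\big[\area(B_{u,R})\big]\leq C(u+R)^5e^{u(R+2)}.$$
\end{proposition}

\begin{proof}
The idea is to thicken a short tower until it contains a closed geodesic.

Let $\mathcal S$ be the set of generic windows $(X,p,R')$ with $R\leq R'\leq R+1$ that have a tower of length at most $u$. Lengthening $I$ can only make returns to it earlier, so
$$\E[\area(B_{u,R})]\leq m(\mathcal S).$$

For a window in $\mathcal S$, let $j$ be its shortest tower, taking the first one on the right bank in case of a tie. Define $\Phi$ on $\mathcal S$ by replacing $\lambda_j$ with $\lambda_j+R+2$, and keeping the type and all the other coordinates. The index $j$ depends only on the type and on $x$. Hence $\Phi$ is injective and preserves $d\lambda\,dx$. It raises the area by at most $u(R+2)$, so Lemma \ref{l-coord} gives
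$$m(\mathcal S)\leq e^{u(R+2)}\,m(\Phi(\mathcal S)).$$

The two vertical sides of tower $j$ are subsegments of $I$, and they differ by a shift $\delta$ with $|\delta|\leq R+1$. This shift is the total height of the towers below $j$ on one bank, minus the corresponding total on the other bank. It does not involve $\lambda_j$, so $\Phi$ does not change it.

After applying $\Phi$ we have $\lambda_j>|\delta|$, so the two sides overlap on $I$. A point in the interior of the overlap is joined to itself by a straight segment across the tower. This segment is a closed geodesic which avoids $\Sigma$ and has length at most $\Lambda:=u+R+1$. Thus every window in $\Phi(\mathcal S)$ has length at most $2R+3$ and meets a cylinder of circumference at most $\Lambda$.

If a vertical segment of length at most $2R+3$ meets such a cylinder $\mathcal C$, then it either starts in $\mathcal C$ or enters it through its lower boundary. So its starting point lies in a set of area at most $\area(\mathcal C)+(2R+3)\Lambda$. By Lemma \ref{l-cyl},
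$$
m(\Phi(\mathcal S))\leq(2R+3)\,\E\Big[\sum_{\mathcal C}\big(\area(\mathcal C)+(2R+3)\Lambda\big)\Big]\leq C\Lambda^5,
$$
and the proposition follows.
\end{proof}

For the rest of this section we work in the principal stratum and with windows of length $s$. For a generic window $(X,p,s)$, let $Z^+(p)$ be the set of zeros having a left prong of length at most $s$. Let $Z^-(p)$ be the set of zeros having a right prong of length at most $s$. These are the zeros seen from $I$ within distance $s$, to the right and to the left respectively. The map $T_W$ is the one from Section \ref{ss-rel}, with the same $s$.

\begin{lemma}\label{l-clear}
Let $(X,p,s)$ be a generic window with $p\notin B_{2s,s}(X)$. Then $Z^+(p)$ and $Z^-(p)$ are disjoint. If $W$ contains $Z^+(p)$ and is disjoint from $Z^-(p)$, then $\emb(T_WX)\geq s/2$.
\end{lemma}

\begin{proof}
At a simple zero, each left prong is consecutive to both right prongs. So a zero in $Z^+(p)\cap Z^-(p)$ would give a tower with a horizontal side of length at most $2s$, which is excluded.

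Since $W$ misses $Z^-(p)$, the window survives in $T_WX$ with the same towers, all longer than $2s$. Since $W$ contains $Z^+(p)$, every left prong of a zero is longer than $s$ in $T_WX$. The left prongs of $p$ and $p'$ are longer than $2s$, as each is a full side of a tower.

Take from each tower the part within distance $s$ of its left side. Towers that are consecutive on the right bank are glued along a left prong, which is longer than $s$. So these parts stack up to form an open square of side $s$ which contains no zero. The square is embedded because distinct towers have disjoint interiors and distinct prongs meet only at their ends.
\end{proof}

\begin{proposition}\label{p-lower}
Fix $\eps\in(0,1/2)$ and let $s^2=(\frac12-\eps)\log d$. In the principal stratum,
$$\lim_{g\to\infty}\PP(\emb\geq s/2)=1.$$
\end{proposition}

\begin{proof}
We have $2s(s+2)=(1-2\eps)\log d+O(\sqrt{\log d})$, so Proposition \ref{p-return} gives $\E[\area(B_{2s,s})]=o(d)$. Hence, with probability tending to $1$, the surface $X$ has no horizontal or vertical saddle connection and satisfies
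\begin{equation}\label{nice}
\area(X)\geq\frac{9d}{10}\qquad\text{and}\qquad\area(B_{2s,s}(X))\leq\frac d{20}.
\end{equation}
Fix such an $X$, and put $Z(p)=Z^+(p)\cup Z^-(p)$.

A given horizontal segment of length $s$ meets the window at $p$ only for $p$ in a set of area at most $s^2$. Applied to the rays from the zeros, this has two consequences. First, $\int_X|Z(p)|\,d\area(p)\leq2ds^2$. Second, a given zero lies in $Z(p)$ only for $p$ in a set of area at most $4s^2$.

Call $p$ \emph{good} if its window is generic, $p\notin B_{2s,s}(X)$, and $|Z(p)|\leq\frac52s^2$. By Markov's inequality, the last condition fails on a set of area at most $4d/5$. By \eqref{nice}, the good points therefore have area at least $d/20$.

Now choose $W$ uniformly at random among all sets of zeros. If $Z(p)$ is empty for some good $p$, then Lemma \ref{l-clear} gives $\emb(T_WX)\geq s/2$ for every $W$. Otherwise, take a maximal family of good points $p_1,\dots,p_M$ such that the sets $Z(p_i)$ are pairwise disjoint. For every good $p$, the set $Z(p)$ meets some $Z(p_i)$. So
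$$
\frac d{20}\leq M\cdot\frac52s^2\cdot4s^2,\qquad\text{that is,}\qquad M\geq\frac d{200s^4}.
$$

Consider the events ``$W$ contains $Z^+(p_i)$ and is disjoint from $Z^-(p_i)$''. They concern disjoint sets of zeros, so they are independent. Since $Z^+(p_i)$ and $Z^-(p_i)$ are disjoint, each event has probability
$$2^{-|Z(p_i)|}\geq2^{-\frac54\log d}\geq d^{-7/8},$$
where we used $\frac54\log2<\frac78$. By Lemma \ref{l-clear}, the probability over $W$ that $\emb(T_WX)<s/2$ is at most
$$
\big(1-d^{-7/8}\big)^M\leq\exp\Big(-\frac{d^{1/8}}{200s^4}\Big),
$$
which tends to $0$.

Finally, each $T_W$ preserves $\PP$. So if $X$ has law $\PP$ and $W$ is independent of $X$, then $T_WX$ has law $\PP$. The proposition follows.
\end{proof}

\begin{rem*}
The proof also applies to strata in which the multiple zeros have total cone angle $o(g/\log g)$. One moves only simple zeros, and discards the points $p$ for which $Z(p)$ contains a multiple zero. These points have area $o(d)$.
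\end{rem*}

\section{Proof of Theorems \ref{mt-1} and \ref{mt-2}}\label{sec-proof}

We begin with the upper bounds, which hold in all strata. Note that $\log d/\log g\to1$ as $g\to\infty$.

\begin{proof}[Proof of Theorem \ref{mt-2}]
Integrating the bound in Proposition \ref{p-tail} gives $\E[\emb]\leq\sqrt{\log d}+2$. Together with \eqref{scale}, this proves part (1).

For part (2), consider the set
$$
\mathcal B_g:=\big\{X\mid\emb(X)\leq\sqrt{\log d}+(\log d)^{1/4}\ \text{ and }\ \hgt(X)\leq(\log d)^{1/4}\big\},
$$
and let $\mathcal A_g$ be its complement. By Proposition \ref{p-tail} and Lemma \ref{l-cyl}, $\PP(\mathcal A_g)\to0$. Lemma \ref{l-dich} with $\eps=(\log d)^{-1/4}$ shows that, uniformly on $\mathcal B_g$,
\begin{equation}\label{typical}
\crad(X)\leq(1+o(1))\sqrt{\log d}.
\end{equation}
Using Proposition \ref{p-small} on $\mathcal A_g$, we obtain
$$
\frac{\E[\crad]}{\sqrt{\log d}}=\frac{\E[\crad\cdot\mathbf 1_{\mathcal B_g}]}{\sqrt{\log d}}+\frac{\E[\crad\cdot\mathbf 1_{\mathcal A_g}]}{\sqrt{\log d}}\leq1+o(1)+C\,\PP(\mathcal A_g)^{1/3}.
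$$
The right side tends to $1$, and \eqref{scale} gives part (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-1}]
In the principal stratum $d=4g-3$. The upper bound on the expected value is thus Theorem \ref{mt-2}(2).

Under $\PP$ we have $\area/d\to1$ in probability, and rescaling to area one divides lengths by $\sqrt{\area}$. So \eqref{typical} shows that
$$\PM\Big(\crad\leq\big(\tfrac12+\eps\big)\sqrt{\log g/g}\Big)\to1\qquad\text{for every }\eps>0.$$
In the same way, Proposition \ref{p-lower} shows that for every $\eps\in(0,1/2)$,
$$
\PM\bigg(\emb\geq\frac{1-\eps}2\sqrt{\frac{(\frac12-\eps)\log g}{4g}}\,\bigg)\to1 .
$$
As $\eps\to0$, the coefficient of $\sqrt{\log g/g}$ here tends to $1/\sqrt{32}$. Since $\emb\leq\crad$, this proves the statement in probability. The lower bound on the expected value follows from it, because $\crad$ is nonnegative.
\end{proof}

\begin{rem*}
An embedded disk of radius $r$ that covers at most half of the surface shows that the Cheeger constant is at most $2/r$. Rescale a random surface in the principal stratum to have area $4\pi(g-1)$. By Theorem \ref{mt-1}, the Cheeger constant of its flat metric is $O(1/\sqrt{\log g})$ with probability tending to $1$. For Weil--Petersson random surfaces of the same area it stays bounded away from zero \cite{Mirz13}.
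\end{rem*}

\end{document}
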